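\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Self shrinkers of arbitrary topology]{An unknottedness result for self shrinkers of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the isotopy class of a properly embedded self shrinker in $\R^3$ is determined by its genus and the arrangement of its ends. Nothing is assumed about the genus, the number of ends or the asymptotics. We also show that a self shrinker with boundary on the sphere $\partial B_R$ is topologically standard once $R\ge R_*\approx 2.514$, and that this radius is optimal.
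\end{abstract}
\maketitle

\section{Introduction}

In this article we remove all topological and asymptotic hypotheses from the unknottedness theorems for properly embedded self shrinkers. The terms in the statements are defined just after them.

\begin{thm}\label{main}
Let $M,M'\subset\R^3$ be properly embedded self shrinkers, possibly of infinite genus and with infinitely many ends. They are ambiently isotopic if and only if they have the same genus and their ends have the same arrangement.
\end{thm}

Along the way we prove a local theorem, in which completeness plays no role. Write $B_R$ for the open ball of radius $R$ about the origin. Let $R_*\approx2.514$ be the positive zero of $r\mapsto{}_1F_1(-\frac12;1;\frac{r^2}4)$. This is the radius of the largest stable flat disc about the origin; compare \cite{Hus}.

\begin{thm}\label{local}
Let $R\ge R_*$, and let $\Sigma\subset\overline B_R$ be a nonempty compact embedded self shrinker, transverse to $\partial B_R$, with $\partial\Sigma=\Sigma\cap\partial B_R$. Then $\Sigma$ is connected and topologically standard. This statement is false for every $R<R_*$.
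\end{thm}

In the one ended case there is an explicit model:

\begin{cor}\label{cor}
A properly embedded self shrinker in $\R^3$ with one end and genus $g\le\infty$ is ambiently isotopic to a plane with a row of $g$ trivial handles attached.
\end{cor}

The boundary circles of a surface in a ball cut the boundary sphere into regions, whose adjacency graph is a tree. The surface is \emph{topologically standard} if it is isotopic to the model of \cite[Section 2]{CF} with the same tree and genus. This model consists of a small sphere and flat discs, joined by unknotted tubes according to the tree, with trivial handles added.

Now let $M\subset \R^3$ be a connected properly embedded surface. Its \emph{sides} $W_\pm$ are the closures of the two components of $\R^3\setminus M$. Each end of $M$ lies on an end of $W_+$. An end is \emph{planar} if it has a neighborhood of genus zero. Given three distinct ends, we say $e$ \emph{separates} $e'$ from $e''$ if there is a proper line in $M$ from $e'$ to $e''$ such that every neighborhood of $e$ in $M$ contains a loop having nonzero linking number with it. The ends of $M$ and $M'$ have the \emph{same arrangement} if, for some labeling of the sides, there is a homeomorphism $\Phi$ between their spaces of ends such that $\Phi$ and $\Phi^{-1}$ preserve
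\begin{enumerate}
\item planarity,
\item the relation of lying on the same end of $W_+$, and
\item separation.
\end{enumerate}
For a shrinker of finite topology this is the information in the tree of $M\cap\overline B_R$ for large $R$. For ends of infinite genus, item (3) plays the role of the ordering of the ends in \cite{FM2}.

Unknottedness was proved for closed shrinkers by Mramor and S.~Wang \cite{MW}, in analogy with Lawson's theorem \cite{La}. Mramor treated one asymptotically conical end in \cite{Mr1}. In \cite{Mr2}, our starting point, he treated several such ends under the assumption that the shrinker bounds a handlebody. The best previous result known to us is due to Chu and Franz \cite{CF}: two properly embedded shrinkers of \emph{finite topology} with the same genus and tree are isotopic. Finite topology enters through L.~Wang's theorem \cite{LW} that the ends are then conical or cylindrical, which reduces the problem to a large ball. Theorem \ref{main} needs no such structure. It is the counterpart for shrinkers of the classification of minimal surfaces by Frohman and Meeks \cite{FM1,FM2}.

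Theorem \ref{local} shows that Hall's knotted minimal surfaces \cite{Ha} have no shrinker analogue in $B_R$ for $R\ge R_*$. It also gives the optimal radius, for surfaces, in the strong Frankel theorem of Colding and Minicozzi \cite{CM2}. Naff and Zhu \cite{NZ} had obtained the radius $2\sqrt2$.

Two questions are left open. We do not decide whether shrinkers of infinite topology exist; Ilmanen's conjectural description of the ends \cite{I2} would exclude them. Also, our counterexamples for $R<R_*$ are disconnected, and we do not know the optimal radius for connected surfaces.

The main difficulty in theorem \ref{main} is that the isotopies given by theorem \ref{local} in larger and larger balls need not converge. The geometric fact which overcomes this is lemma \ref{key}: far from the origin, an arc of small angular length with endpoints on $M$ can be homotoped into $M$ while staying away from a given ball. This lets us compare two shrinkers by modifications with disjoint supports, at the price of infinitely many trivial handles. We then show that each end is either a conical or cylindrical annulus or already carries infinitely many trivial handles, so that the new handles change nothing. The use of infinite stabilization goes back to \cite{FM1}; see also Taylor \cite{Ta}.

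\section{Preliminaries}

A self shrinker is a surface $M$ satisfying $\vec H=-x^\perp/2$. Equivalently, $M_t=\sqrt{-t}\,M$ is a mean curvature flow. For a function $f$ on $\R^3$ we have on $M$
\begin{equation}\label{drift}
\mathcal Lf:=\Delta_Mf-\tfrac12x\cdot\nabla f=\tr_{TM}D^2f-\tfrac12x\cdot Df .
\end{equation}
A properly embedded shrinker has Euclidean area growth \cite{DX}, hence finite entropy and bounded area ratios \cite{CM1}. We call part of the boundary of a region \emph{mean convex} if $(\vec H+x/2)\cdot\nu\le0$ there for the outward normal $\nu$. A shrinker is mean convex from both sides.

A radius $r$ is \emph{regular} if $\partial B_r$ is transverse to $M$. For $P\subset S^2$ and $I\subset(0,\infty)$ we write $P\times I=\{s\omega:\omega\in P,\ s\in I\}$. The letter $W$ denotes either side of $M$. Every orientation preserving diffeomorphism of $\R^3$ is isotopic to the identity, so to prove two surfaces isotopic it suffices to carry one to the other by such a map.

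Let $F\subset Z$. A path in $Z$ with endpoints in $F$ is \emph{inessential} if it is homotopic in $Z$, fixing the endpoints, to a path in $F$. Otherwise it is \emph{essential}. The pair $(Z,F)$ is \emph{$1$-connected} if every component of $Z$ meets $F$ and there are no essential paths. This property persists when $F$ is enlarged by a set all of whose components meet $F$. It can also be checked in stages: if $Z=Z_1\cup Z_2$, and both $(Z_2,(F\cup Z_1)\cap Z_2)$ and $(Z_1,F\cap Z_1)$ are $1$-connected polyhedral pairs, then $(Z,F)$ is $1$-connected.

Let $\Sigma$ be a properly embedded surface dividing a compact connected $3$-manifold $Y$ into sides $Y_\pm$. We call $\Sigma$ a \emph{Heegaard surface} if both pairs $(Y_\pm,\Sigma)$ are $1$-connected. This forces $\Sigma$ to be connected, and is the strong notion used in \cite{F2,CF}. We need the following known results.

\begin{thm}\label{top}
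Let $Y$ and $Z$ be compact connected $3$-manifolds in $\R^3$.
\begin{enumerate}
\item \textup{(From the loop and product theorems \cite[4.2, 10.2]{He}.)} Suppose $F\subset\partial Z$ is a subsurface, $(Z,F)$ is $1$-connected, and no component of $\partial Z\setminus F$ is a sphere. Then $Z$ is a compression body, obtained from a collar of $F$ by attaching $2$- and $3$-handles.
\item \textup{(Waldhausen \cite{Wa}, Frohman \cite[Theorem 2.1]{F2}; see \cite[Section 2]{CF}.)} Heegaard surfaces of $S^3$ and of the ball are topologically standard.
\item \textup{(Reidemeister--Singer with boundary; see \cite[Section 2]{JTZ}.)} Let $\partial Y$ be divided along circles into a positive and a negative part, both meeting every component of $\partial Y$. Some Heegaard surface induces this division. Any two which do so are isotopic relative to $\partial Y$ after finitely many trivial handles are added to each.
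\item \textup{(Haken's lemma; Casson--Gordon \cite[Lemma 1.1]{CG}.)} Suppose $\Sigma$ splits $Y$ into two compression bodies and $S\subset Y$ is a sphere bounding no ball. Then isotopy and surgery turn $S$ into a disjoint union of spheres, homologous to $S$, each meeting $\Sigma$ in one circle.
\end{enumerate}
\end{thm}

Here a \emph{trivial handle} is a ball meeting the surface in a standardly embedded punctured torus. The \emph{stabilization} of a surface at a closed discrete subset $X$ is obtained by adding a small trivial handle at each point of $X$.

\begin{lem}\label{move}
Let $M_0\subset\R^3$ be a connected properly embedded surface. If two infinite closed discrete subsets $X,X'$ accumulate at the same ends of $M_0$, the stabilizations at $X$ and $X'$ are isotopic.
\end{lem}

\begin{proof}
We may assume $X\cap X'=\emptyset$. Fix a metric $d$ on the end compactification of $M_0$. Alternately take the first unused point of one set, and pair it with an unused point of the other set close to the nearest accumulation point. This gives enumerations with $d(x_i,x_i')\to0$. Hence $x_i$ can be joined to $x_i'$ in $M_0$ by a locally finite family of paths.

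Choose a compact exhaustion $K_j$ of $\R^3$ such that every path meeting $K_j$ lies in $\operatorname{int}K_{j+1}$. The finitely many paths meeting $K_j$ but not $K_{j-1}$ lie in $\operatorname{int}K_{j+1}\setminus K_{j-1}$. Their handles can be slid from $x_i$ to $x_i'$ by an isotopy supported there. Do this first for all even $j$ and then for all odd $j$. In each round the supports are disjoint and locally finite.
\end{proof}

Next is a conformal version of Frankel's second variation argument. The idea underlies Ilmanen's localized avoidance principle (see \cite{CCMS}) and is also used in \cite{NZ}. For a function $u>0$, the \emph{$u$-length} of a path is $\int ds/u$. For a unit vector $T$ put
\[
J_Tu=\tr_{T^\perp}D^2u-\tfrac12x\cdot Du+\tfrac12u .
\]
A geodesic of $u$-length with unit tangent $T$ satisfies $(T/u)'=-Du/u^2$, and so
\begin{equation}\label{virial}
(x\cdot T/u)'=(u-x\cdot Du)/u^2 .
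\end{equation}
Call $u$ \emph{admissible} if $\int u^{-2}J_Tu\,ds>0$ along every nonconstant geodesic in the region under consideration where $u>0$.

\begin{lem}\label{second}
If $u$ is admissible, no nonconstant geodesic locally minimizes $u$-length among paths joining two surfaces which are mean convex as seen from the geodesic.
\end{lem}

\begin{proof}
Such a geodesic meets the surfaces orthogonally. Vary it along two orthonormal normal fields, parallel for the Euclidean normal connection, keeping the endpoints on the surfaces. With $w=1/u$, the sum of the two second variations is
\[
\int\Big(\tr_{T^\perp}D^2w-\frac{2|D^\perp w|^2}{w}\Big)ds+\big[w\,\vec H\cdot T\big]
\le-\int\frac{\tr_{T^\perp}D^2u}{u^2}\,ds-\Big[\frac{x\cdot T}{2u}\Big].
\]
By \eqref{virial} the right side equals $-\int u^{-2}J_Tu\,ds<0$.
\end{proof}

\begin{lem}\label{short}
Let $Z\subset\R^3$ be a compact region whose smooth faces meet transversely along convex edges. Let $u\ge0$ be smooth and admissible on $Z$, with zero set a union of faces. Let $F$ be a union of other faces, all mean convex. If $(Z,F)$ has an essential path, then it has one of least $u$-length in $\{u>0\}$, and this path meets a face not belonging to $F$.
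\end{lem}

\begin{proof}
Essential paths can be pushed off $\{u=0\}$. By compactness their Euclidean lengths have a positive lower bound. Along a path of $u$-length at most $l$ we have $\max u\le e^{Cl}\min u$, and the Euclidean length is at most $l\max u$. So a minimizing sequence stays in a compact subset of $\{u>0\}$ and subconverges to an essential minimizer.

Suppose the minimizer meets no face outside $F$. It meets $F$ only at its endpoints, since otherwise a proper subpath would be essential. By the first variation formula its endpoints do not lie on convex edges. This contradicts lemma \ref{second}.
\end{proof}

Lastly we record a Morse theoretic lemma in the spirit of Meeks \cite{Me}.

\begin{lem}\label{descent}
Let $P\subset S^2$ be a compact subsurface, with $M$ disjoint from $\partial P\times[\rho,\infty)$. Let $Y=\{t_0\le f\le t_1\}$ be a compact region in $P\times[\rho,\infty)$ between two level sets of a function with $x\cdot Df>0$, both transverse to $M$. Suppose $\Delta_Mf<0$ at the critical points of $f|_{M\cap Y}$. Then
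\[
\big(W\cap Y,\ (M\cap Y)\cup(W\cap Y\cap\{f=t_0\})\big)
\]
is $1$-connected. In particular this holds for $f=|x|^2$ if $\rho>2$.
\end{lem}

\begin{proof}
After a perturbation, $f|_M$ is Morse with no critical points of index $0$. There are no critical points in the interior or on $\partial P\times[\rho,\infty)$. Crossing a critical point of index $k$ changes $(M\cap Y)\cup(W\cap Y\cap\{f\le t\})$, up to homotopy, by a $(k+1)$-cell if $Df$ points out of $W$, and not at all otherwise. So only cells of dimension at least $2$ are attached. For the last statement, $\mathcal L|x|^2=4-|x|^2$.
\end{proof}

\section{Proof of theorem \ref{local}}

Let $R\ge R_*$ and $\Sigma$ be as in the theorem. Give the components of $\overline B_R\setminus\Sigma$ signs which alternate across $\Sigma$, and let $W$ be the closure of the part with one sign. We prove slightly more than is needed here.

\begin{prop}\label{ball}
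Let $\Omega$ be $\R^3$, or a closed smooth mean convex domain with $\partial\Omega$, $\Sigma$ and $\partial B_R$ in general position. Put $Z=W\cap\Omega$. Then $(Z,Z\cap(\Sigma\cup\partial\Omega))$ is $1$-connected.
\end{prop}

\begin{proof}
Kummer's function
\[
\phi(\xi)={}_1F_1(-\tfrac12;1;\xi)=1-\frac\xi2-\frac{\xi^2}{16}-\frac{\xi^3}{96}-\cdots
\]
solves $\xi\phi''+(1-\xi)\phi'+\phi/2=0$. All its coefficients after the first are negative, so $\phi',\phi''<0$ for $\xi\ge0$. Put $u=\phi(|x|^2/4)-\phi(R^2/4)$, which is positive in $B_R$ and vanishes on $\partial B_R$. Since $\phi(R^2/4)\le0$, the equation for $\phi$ gives
\[
J_Tu=-\tfrac14\phi''\,(x\cdot T)^2-\tfrac12\phi(R^2/4)\ge0,
\]
with strict inequality where $x\cdot T\ne0$. As $u-x\cdot Du>0$, equation \eqref{virial} shows that $x\cdot T$ vanishes at most once on a geodesic. Thus $u$ is admissible. Every face of $Z$ outside $\Sigma\cup\partial\Omega$ lies in $\{u=0\}$, so by lemma \ref{short} there is no essential path.
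\end{proof}

\begin{proof}[Proof of theorem \ref{local}]
Taking $\Omega=\R^3$ shows that $\Sigma$ is a Heegaard surface. It is standard by theorem \ref{top}(2).

Now let $R<R'<R_*$, and write $x=(y,z)\in\R^2\times\R$. The function $\phi(|y|^2/4)$ is a positive Jacobi field on the closed flat disc of radius $R'$. The Dirichlet problem there is therefore nondegenerate, and the implicit function theorem gives self shrinking graphs $z=\pm(\epsilon\phi+o(\epsilon))$. For small $\epsilon$ they meet $\overline B_R$ in two disjoint discs, whose union is a counterexample.
\end{proof}

In particular, every properly embedded shrinker is connected.

\section{Proof of theorem \ref{main}}

The genus and the arrangement of the ends are isotopy invariants by definition, and the compact case follows from theorem \ref{local}. So we assume our shrinkers are noncompact and prove the ``if'' direction. The first three subsections concern a single shrinker $M$.

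\subsection{The link at infinity}

The \emph{angular length} of a path is $\int ds/|x|$.

\begin{lem}\label{key}
For each regular $r\ge3$ there is $\delta\in(0,1)$ such that every essential path of $(W\setminus B_r,M\setminus B_r)$ has angular length at least $\delta$.
\end{lem}

\begin{proof}
By compactness we can choose $\delta$ with the following property. A path in $W\setminus B_r$ of angular length less than $\delta$, which touches $\partial B_r$ and has endpoints on $M$, is inessential in $W\cap\{r\le|x|\le r+1\}$.

Suppose some essential path has angular length less than $\delta$. Let $u=|x|-\epsilon|x|^2$, with $1/\epsilon>r+1$ a regular radius so large that this path lies in $\{u>0\}$ and has $u$-length less than $\delta$. For $|x|\ge3$,
\[
J_Tu\ge\frac1{|x|}+\epsilon\Big(\frac{|x|^2}2-4\Big)>0 .
\]
Apply lemma \ref{short} to $Z=W\cap\{r\le|x|\le1/\epsilon\}$ and $F=M\cap Z$. We obtain an essential path of $u$-length less than $\delta$ which touches $\partial B_r$. Since $u\le|x|$, this contradicts the choice of $\delta$.
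\end{proof}

Let $\pi(x)=x/|x|$. The \emph{link} $\Lambda\subset S^2$ of $M$ is the compact set of limits of $\pi(p)$ as $p\to\infty$ in $M$. Comparing $M_t$ with shrinking spheres gives
\begin{equation}\label{near}
\operatorname{dist}(s\omega,M)\le2\qquad\text{for all }\omega\in\Lambda,\ s>0 .
\end{equation}
If $K\subset S^2\setminus\Lambda$ is compact and connected, then $K\times[\rho,\infty)$ lies in the interior of one side for large $\rho$. We call $K$ \emph{positive} or \emph{negative} accordingly.

For an end $e$, let $E_r(e)$ be the component of $M\setminus B_r$ containing it, and put $\Lambda_e=\bigcap_r\overline{\pi(E_r(e))}$.

\begin{lem}\label{ends}
The map $e\mapsto\Lambda_e$ is a homeomorphism from the space of ends of $M$ onto the space of components of $\Lambda$.
\end{lem}

\begin{proof}
For regular $r\ge3$, the surface $M\setminus B_r$ has finitely many components. A segment outside $B_r$ joining two of them contains a subsegment which lies in one side and joins different components, and so is essential. By lemma \ref{key}, the links of these components are disjoint. They thus partition $\Lambda$ into open and closed sets. Passing to the limit in $r$ gives a continuous map from $\Lambda$ to the space of ends, whose fiber over $e$ is $\Lambda_e$. As a nested intersection of continua, $\Lambda_e$ is nonempty and connected.
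\end{proof}

A \emph{chamber} is a compact connected subsurface $P\subset S^2$, possibly all of $S^2$, which meets $\Lambda$ and whose boundary does not. Each $\Lambda_e$ has arbitrarily small neighborhoods which are chambers. For large $\rho$, $M$ misses $\partial P\times[\rho,\infty)$. Moreover, every component of $M\cap(P\times[\rho,\infty))$ reaches $P\times\{\rho\}$, because $|x|$ has no local minimum on $M\setminus\overline B_2$.

Let $r\ge3$ be regular. A chamber $P$ is \emph{$r$-fine} if, for all large regular $\rho$, every path in $W_\pm\cap(P\times\{\rho\})$ with endpoints on $M$ can be homotoped into $M$ within $W_\pm\cap\{r\le|x|\le\rho\}$. In that case $M\cap(P\times[\rho,\infty))$ lies in a single component of $M\setminus B_r$. Fineness passes to smaller chambers. It also persists when a complementary disc missing $\Lambda$ is added to $P$.

\begin{lem}\label{fine}
Every chamber contained in a sufficiently small neighborhood of $\Lambda$, depending on $r$, is $r$-fine.
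\end{lem}

\begin{proof}
Let $P$ lie within $\delta/10$ of $\Lambda$, where $\delta$ is given by lemma \ref{key} for both sides. Fix a large regular $s$. By \eqref{near}, each point of $W\cap(P\times\{s\})$ is joined to $M$ by a segment in $W\setminus B_r$ of angular length less than $\delta/3$.

Take a path in $W\cap(P\times\{s\})$ with endpoints on $M$. Subdivide it finely and insert these segments. It becomes a product of paths with endpoints on $M$ and angular length less than $\delta$, so it is inessential in $W\setminus B_r$. Finitely many such paths, together with paths in $M$, generate all the others up to homotopy. Hence all the homotopies can be performed in a fixed ball. If $B_\rho$ contains that ball, lemma \ref{descent} first moves any path at level $\rho$ into $M\cup(P\times\{s\})$, and the claim follows.
\end{proof}

We need an embedded version of this. Let $P$ be an $r$-fine chamber and $\rho$ a large regular radius. Choose disjoint arcs $\alpha_i^\pm\subset W_\pm\cap(\operatorname{int}P\times\{\rho\})$, with endpoints on $M$, which together with $M$ cut $P\times\{\rho\}$ into discs and collars of its boundary circles.

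\begin{lem}\label{tube}
In this situation the following hold.
\begin{enumerate}
\item There are embedded discs $D_i^\pm\subset W_\pm\cap\{r<|x|\le\rho\}$, those of the same sign disjoint, with $\partial D_i^\pm$ the union of $\alpha_i^\pm$ and an arc in $M$.
\item Suppose $[\rho,\rho+\epsilon]$ consists of regular radii. Then $M$ can be modified in the interior of $P\times[\rho,\rho+\epsilon]$ so as to meet this region in a Heegaard surface. Up to an isotopy supported in $\{r\le|x|\le\rho+\epsilon\}$, the modification adds finitely many trivial handles, near the discs $D_i^\pm$.
\end{enumerate}
This can be done simultaneously for finitely many $r$-fine chambers with disjoint interiors.
\end{lem}

\begin{proof}
Put $Z=W\cap\{r\le|x|\le\rho\}$. By fineness, $\alpha_i$ and a path in $M$ bound a singular disc in $Z$. We may take it in general position, with singular set away from $\alpha_i$. Apply the loop theorem to the union of $M\cap Z$ with a band along $\alpha_i$ in $\partial B_\rho$, and to the subgroup of loops crossing the band an even number of times. The resulting embedded disc lies in the original one outside a small neighborhood of the singular set \cite[4.10]{He}. So its boundary runs along $\alpha_i$ exactly once.

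Circles of intersection between the discs are removed by innermost disc surgery. An arc of intersection has its endpoints on $M$, so it cuts from each $D_i$ a subdisc missing $\alpha_i$. Outermost surgery along these subdiscs removes the arcs. This proves (1).

For (2), straighten $M$ to a product in the shell. Attach thin tubes to $M$ along copies of the $\alpha_i^+$ at level $\rho+\epsilon/3$ and of the $\alpha_i^-$ at level $\rho+2\epsilon/3$. The discs $D_i^\pm$, extended radially, show that these tubes are trivial handles.

The old positive side of the shell, with its tubes drilled out, retracts radially onto the union of the surface and the level $\rho+\epsilon/3$. What remains of that level consists of discs and collars. The solid tubes around the $\alpha_i^-$, which are added to this side, contribute only cells of dimension at least $2$. So the new positive side is $1$-connected relative to the new surface, and likewise the negative side. The same argument applies to several chambers at once.
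\end{proof}

\subsection{Ends without genus}

For $x_0\in S^2$, $0<\kappa<1$ and $a>0$, let
\begin{equation}\label{hyp}
\psi(x)=x\cdot x_0-\kappa|x|,\qquad\Omega=\{\psi\ge a\}.
\end{equation}
This is a convex solid hyperboloid about the ray through $x_0$. It is mean convex in our sense, because $x\cdot D\psi=a>0$ on its boundary.

The next proposition is a local form of L.~Wang's theorem \cite{LW}. We give a proof because we cannot assume finite topology. The choice of scales, and the plan of playing high multiplicity against genus, are hers.

\begin{prop}\label{reg}
Let $x_0\in\Lambda$, and suppose $M\cap\Omega$ has genus zero for some $\Omega$ as in \eqref{hyp}. Then, as $\rho\to\infty$, either $\rho^{-1}M$ converges smoothly near $x_0$ to a cone, or $M-\rho x_0$ converges locally smoothly to the cylinder of radius $\sqrt2$ with axis $\R x_0$. In both cases the multiplicity is one.
\end{prop}

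\begin{proof}
Write $x=(y,z)\in\R^2\times\R$ with $x_0=(0,1)$, and put $\nu_z=\nu\cdot x_0$. In this proof products are Cartesian. For compactly supported $\zeta=\zeta(y)$, the divergence theorem and the shrinker equation give
\begin{equation}\label{flux}
\Big[\int_{M\cap\{z=s\}}\zeta^2|\nabla z|\Big]_{s=h}^{s=h'}
=-\int_{M\cap\{h<z<h'\}}\Big(\tfrac12z\zeta^2\nu_z^2+\zeta\nu_z\big(\tfrac12\zeta y+2D\zeta\big)\cdot\nu\Big).
\end{equation}

\emph{Step 1: good slices.}
Huisken's monotonicity formula \cite{Hui} for $M_t$, centered at $(x_0,0)$, gives
\[
\int_1^\infty\mathcal D(\rho)\frac{d\rho}\rho<\infty,\qquad
\mathcal D(\rho)=\rho^2\int_M\nu_z^2\,e^{-|x-\rho x_0|^2/4}.
\]
So we can choose $\rho_i$ with $\rho_{i+1}\ge\rho_i+5$, $\rho_{i+1}/\rho_i\to1$ and $\mathcal D(\rho_i)\to0$. On balls of fixed radius about $\rho_ix_0$, the area and $\int H^2$ are bounded and the genus is zero. Ilmanen's local Gauss--Bonnet estimate \cite[Theorem 3]{I1} bounds $\int|A|^2$ on a ball in terms of $\int H^2$, the genus and the area ratios on a larger ball. Hence $\int|A|^2$ is bounded on these balls too.

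By the coarea formula there are regular heights $h_i\in[\rho_i,\rho_i+1]$ whose slices $\sigma_i=M\cap\{z=h_i\}$ satisfy, on $\{|y|\le L\}$ for every $L$,
\[
\int_{\sigma_i}(1+|A|^2)\le C_L,\qquad
\int_{\sigma_i}\Big(\nu_z^2+\frac{|\nu_z||A|}{|\nabla z|}\Big)\to0 .
\]
We claim $\nu_z\to0$ locally uniformly on $\sigma_i$. Indeed, $\nu$ is uniformly H\"older in arclength. If $|\nu_z|\ge2\eta$ at some point, then since $\int\nu_z^2\to0$ the component through that point must be a short closed curve on which $|\nu_z|\ge\eta$. Its curvature is at most $|A|/|\nabla z|$, so its total curvature tends to zero, which is impossible. Thus the plane curves $\sigma_i$ have locally bounded length and $L^2$ curvature. They subconverge in $C^1_{loc}$ to curves which are tangent wherever they meet.

By Allard's compactness theorem, the surfaces $M-\rho_ix_0$ subconverge to an integral varifold. It is stationary for Gaussian area and tangent to $x_0$, and so it is a product $V\times\R$. The right side of \eqref{flux} tends to zero for $h,h'\in[\rho_i,\rho_i+1]$. Hence $V$ is the limit of the $\sigma_i$, counted with multiplicity.

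By \cite{AA}, the stationary integral $1$-varifold $V$ is a geodesic network for the Gaussian length. All its tangent cones are lines, so it is a disjoint union of smooth properly embedded self shrinking curves with multiplicities. Such a curve is a line through $0$ or the circle of radius $\sqrt2$ \cite{AL}, and any two of them meet. We conclude that in any fixed large disc, $\sigma_i$ consists of a bounded number $m_i$ of curves, each $o(1)$-close in $C^1$ to one such line or circle $\beta_i$.

\emph{Step 2: between the slices.}
Call $\{h_i\le z\le h_{i+1}\}$ the $i$th \emph{layer}. Let $p=(y_p,z_p)\in M$ lie in it, with $|y_p|\le L$, and put
\[
q=|y-zy_p/z_p|^2+6z^2/z_p^2 .
\]
For large $i$, \eqref{drift} gives $\mathcal Lq\le5-q<0$ on $M\cap\{z\ge h_i\}$. So the minimum of $q$ on this set is attained on $\sigma_i$, and it is at most $q(p)=6$. Since $h_i/z_p\to1$, it follows that
\begin{equation}\label{haus}
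\operatorname{dist}(y_p,\sigma_i)=o(1).
\end{equation}
With \eqref{near} this gives $m_i\ge1$. It also shows that $\beta_{i+1}$ is close to $\beta_i$. So the $\beta_i$ are eventually all lines or all circles.

A \emph{window} is the disc $U_0=\{|y|<4\}$, or an open unit disc in $\{|y|\le L\}$ centered on $\beta_i$. A \emph{piece} over a window $U$ is a component of $M\cap(U\times[h_i,h_{i+1}])$. Formula \eqref{flux} holds on each piece if $\zeta$ is supported in $U$. On completing the square, its right side is at most $C(h_{i+1}-h_i)/h_i=o(1)$. So each piece meets no more top curves than bottom curves.

Thus $m_i$ is eventually a constant $m$, and then each piece meets equally many top and bottom curves. Call a window \emph{mixing} in a layer if some piece over it meets at least two bottom curves. Over any other window, the pieces give a bijection between the bottom and top curves.

\emph{Step 3: if $m\ge2$, then $U_0$ is mixing in infinitely many layers.}
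Otherwise, for some $h=h_i$, two different components $G_1,G_2$ of $M\cap(U_0\times[h,\infty))$ each meet a curve of every later slice. They therefore come arbitrarily close to each other within $\{|y|\le2\}$.

For $0<\epsilon\le1$, the function $u=9-|y|^2-\epsilon z^2$ has $J_Tu\ge\frac12$. As in lemma \ref{short}, there is a path of least $u$-length from $G_1$ to $G_2$ in $\{u>0,\ z\ge h\}$. By lemma \ref{second} it touches the disc $\{|y|\le3,\ z=h\}$. By compactness its $u$-length then has a positive lower bound independent of $\epsilon$. Letting $\epsilon\to0$ gives a contradiction.

\emph{Step 4: $m=1$.}
Suppose $m\ge2$. In the circle case, form the graph whose vertices are the pieces over $U_0$ meeting the slices, and whose edges are the circles of the $\sigma_i$. Any $n$ consecutive layers, $k$ of them mixing, contain at most $mn-k$ vertices and exactly $m(n-1)$ interior edges. So for $k\ge m$ the graph has a cycle. This gives a loop in $M\cap\Omega$ crossing one of the circles exactly once, contrary to genus zero.

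In the line case we use that a surface of genus zero contains no graph with a $K_{3,3}$ minor. Fix $L$ so large that each side of $U_0$ has room for more than $2\binom{2m}3$ disjoint windows, disjoint from $U_0$. In a given layer, a mixing window contains a tripod joining three of the $2m$ curves. The same three curves cannot be so joined over three disjoint windows. Hence there is a window which is not mixing on each side of $U_0$.

Orient the lines $\beta_i$ consistently, and number the curves of each slice in the normal direction. Over a window $U$ which is not mixing, the $m$ pieces meeting the slices are disjoint, and each separates $U\times[h_i,h_{i+1}]$. By \eqref{haus} they all miss a vertical segment on the negative side of $\beta_i$. Counting how many pieces separate a given one from this segment shows that the $k$th bottom curve is joined to the $k$th top curve.

In every layer choose arcs making these connections, on both sides of $U_0$. We obtain $m$ disjoint infinite ladders in $M$. Each has a left rail, a right rail, and rungs crossing $U_0$ at the heights $h_i$. Whenever $U_0$ is mixing, an arc over $U_0$, with interior in the open layer, joins rungs of two different ladders. By step 3 the same two ladders are joined in three layers.

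Now consider the two rails of the first ladder and the whole of the second ladder. Each of these three sets is attached to each of the three sets formed by a joining arc and its rung in the first ladder. This is a $K_{3,3}$ minor, a contradiction.

So $m=1$. Since $\rho_{i+1}/\rho_i\to1$, every tangent flow of $M_t$ at $(x_0,0)$ arises from a subsequence of the $\rho_i$. The tangent flows are therefore all multiplicity one planes, or all equal to the multiplicity one cylinder with axis $\R x_0$. White's local regularity theorem \cite{Wh} gives the stated convergence.
\end{proof}

Call an end $e$ \emph{tame} if the hypothesis of proposition \ref{reg} holds at every point of $\Lambda_e$. If the cylinder occurs at one such point $x_0$, it gives an annular end with link $\{x_0\}$, and this end is $e$ by lemma \ref{ends}. Otherwise $\Lambda_e$ is a smooth circle, isolated in $\Lambda$, and $e$ is an annulus asymptotic to the cone over it. In both cases $e$ is planar and isolated, and it meets every large sphere transversely in one circle.

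\subsection{Trivial handles at the remaining ends}

\begin{prop}\label{absorb}
If $e$ is not tame, then for every regular $r\ge3$ there is a trivial handle of $E_r(e)$ outside $B_r$. Consequently the planar ends of $M$ are exactly the tame ones. If $M$ has a nonplanar end, then every stabilization of $M$ whose handles accumulate at no planar end is isotopic to $M$.
\end{prop}

\begin{proof}
We use a trick of Frohman \cite{F1}: a Heegaard splitting is reducible if a core curve of one side lies in a ball.

Take an $r$-fine chamber $P\supset\Lambda_e$, a large regular $\rho$, and discs $D_i^\pm$ as in lemma \ref{tube}. Put
\[
Y_s=(P\times[\rho,s])\cup\bigcup D_i^\pm .
\]
By the choice of the arcs and discs, $(W\cap Y_\rho,M\cap Y_\rho)$ is $1$-connected. By lemma \ref{descent}, so is $(W\cap Y_s,M\cap Y_s)$ for regular $s>\rho$.

Choose $x_0\in\Lambda_e$ such that $M$ has positive genus in every hyperboloid \eqref{hyp}. Fix $\kappa$ so that $\{\psi\ge0\}\cap S^2\subset\operatorname{int}P$. Let $\chi$ be a radial cutoff, equal to $0$ for $|x|\le\rho+1$ and to $1$ for $|x|\ge\rho+2$. For large generic $a$, consider
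\[
f=\frac{|x|^2}{1-\chi\psi/a}\qquad\text{on }(P\times[\rho,\infty))\setminus\Omega .
\]
We check that lemma \ref{descent} applies to $f$, which is proper. On $\{|x|\le\rho+2\}$ it is $C^2$-close to $|x|^2$. Elsewhere $x\cdot Df=f(2-\psi/a)/(1-\psi/a)>0$. At a critical point of $f|_M$ in this outer region, with value $b$, concavity and homogeneity of $\psi$ give
\[
(1-\psi/a)\Delta_Mf=\mathcal L\Big(|x|^2+\frac{b\psi}a\Big)\le4-|x|^2-\frac{b\psi}{2a}=4-\frac{|x|^2+b}2<0 .
\]

Choose a generic $R$ so that $M\cap\Omega\cap B_R$ has positive genus. Put $Z=W_+\cap\Omega\cap\overline B_R$ and $F=Z\cap(M\cup\partial\Omega)$. By proposition \ref{ball} and theorem \ref{top}(1), the components of $Z$ are compression bodies. Dually, $Z$ is obtained from a collar of the planar surface $Z\cap\partial B_R$, and from balls, by attaching $1$-handles. Since $F$ has positive genus, these handles form a cycle. So a component of $Z$ has a solid torus as a boundary connected summand. Let $\gamma$ be its core. Then $(Z\setminus\gamma,F)$ is still $1$-connected.

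We claim that $((W_+\cap Y_s)\setminus\gamma,M\cap Y_s)$ is $1$-connected for large regular $s$. Take a path with endpoints on $M$ and move it as follows, always avoiding $\gamma$. By lemma \ref{descent}, move it into $M\cup Y_R$. By the choice of $\gamma$, move its portions in $Z$ into $F$. Pushing slightly off $\partial\Omega$ along a vector field tangent to $M$ then puts it in $M\cup Y_\rho\cup\{f\le b\}$, for a regular value $b$ independent of the path. If $s$ is so large that $\{f\le b\}\subset B_s$, lemma \ref{descent} for $f$ moves it into $M\cup Y_\rho$. From there it moves into $M$. This proves the claim.

Let $N$ be a regular neighborhood of $Y_s$, compatible with $M$ and disjoint from $B_r$. If a sphere in $\partial N$ misses $M$, add to $N$ the ball it bounds; this ball misses $M$ and $B_r$. Let $N'$ be $N$ minus a thin tube around $\gamma$. Then $M\cap N\subset E_r(e)$ is a Heegaard surface of $N'$, and both its sides are compression bodies.

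The boundary of the convex set $\Omega\cap\overline B_R$ is a sphere in $N'$ separating $\gamma$ from $\partial N$. By theorem \ref{top}(4), there are disjoint spheres, each meeting $M$ in one circle, whose union also separates $\gamma$ from $\partial N$. The complementary region containing $\gamma$ is thus a punctured ball in $N$.

Cap off each of its boundary spheres with a ball containing a standard disc. We obtain a closed surface which is a Heegaard surface both of the exterior of $\gamma$ in $S^3$ and of $S^3$ itself. Its genus is positive, since its fundamental group surjects onto the knot group of $\gamma$. By theorem \ref{top}(2) it has a trivial handle. The caps are neighborhoods of points of the surface, so the handle can be taken to miss them. This proves the first assertion, and the second follows.

For the last assertion, apply the first repeatedly, with $r\to\infty$, to a countable dense set of nonplanar ends, taking each infinitely often. We get disjoint trivial handles which form a locally finite family and accumulate at exactly the nonplanar ends. So $M$ is the stabilization of a surface $M_0$ at a set $X$ with these limit ends. A further stabilization as in the statement enlarges $X$ without changing its limit ends. Lemma \ref{move} finishes the proof.
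\end{proof}

\subsection{Matching the links}

A \emph{wall} is a smooth circle in $S^2\setminus\Lambda$ with points of $\Lambda$ on both sides. We first read off the arrangement of the ends from the link.

\begin{lem}\label{read}
\begin{enumerate}
\item An end $e$ separates $e'$ from $e''$ if and only if $\Lambda_e$ separates $\Lambda_{e'}$ from $\Lambda_{e''}$ in $S^2$.
\item A wall is positive if and only if some two ends, with links on opposite sides of it, lie on the same end of $W_+$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take disjoint chambers $P,P',P''$ around the three links, points $p'\in\Lambda_{e'}$ and $p''\in\Lambda_{e''}$, and any proper line $\ell\subset M$ from $e'$ to $e''$. For large $\rho$, the line lies in $\overline B_\rho\cup((P'\cup P'')\times[\rho,\infty))$. In this set it is homologous, as a locally finite cycle, to the union of the rays through $p'$ and $p''$. So the linking number of $\ell$ with a loop in $P\times(\rho,\infty)$ is the winding number of the projected loop in $S^2\setminus\{p',p''\}$. If $\Lambda_e$ does not separate $p'$ from $p''$ and $P$ is small, this number is always zero.

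Suppose it does separate them, and let $r>\rho$ be large and regular. An $r$-fine chamber in $P$ containing $\Lambda_e$ contains a loop of winding number one. Place this loop at a large radius, based at a point of $E_r(e)$, and cut it where it crosses $M$. By fineness, each portion is homotopic into $E_r(e)$ within $W_\pm\setminus B_r$. These homotopies can be pushed off $M\setminus E_r(e)$, which contains $\ell$. So $E_r(e)$ contains a loop linking $\ell$.

(2) If a wall $c$ is negative, then $c\times[\rho,\infty)$ misses $W_+$ for large $\rho$. Ends on opposite sides of $c$ then lie on different ends of $W_+$.

Suppose $c$ is positive. Follow a path from $c$, into either side, until it first meets $\Lambda$, say at $x_0\in\Lambda_e$. Fix a regular $r\ge3$. Choose $\omega$ on the path just before $x_0$, and then $s$ large. The point $s\omega$ is joined to $c\times\{s\}$ in $W_+\setminus B_r$. By \eqref{near} and the proof of lemma \ref{ends}, a nearest point of $M$ to $s\omega$ lies in $E_r(e)$. As $r$ was arbitrary, $e$ lies on the end of $W_+$ determined by $c$. This applies to both sides of $c$.
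\end{proof}

Now let $M'$ be a second shrinker, with link $\Lambda'$, and let $\Phi$ identify the two arrangements of ends. A \emph{system} is a finite set $\Gamma$ of disjoint walls. Its chambers are the closures of those regions of $S^2\setminus\Gamma$ which meet the link.

A \emph{matching} of systems $\Gamma$ for $M$ and $\Gamma'$ for $M'$ is an orientation preserving diffeomorphism $\theta$ of $S^2$ with $\theta(\Gamma)=\Gamma'$, such that for every region $Q$ and every end $e$,
\[
\Lambda_e\subset Q\iff\Lambda'_{\Phi(e)}\subset\theta(Q).
\]
By lemma \ref{read}(2), a matching preserves the signs of walls.

\begin{lem}\label{extend}
Let $\theta$ match $\Gamma$ with $\Gamma'$, and let $c$ be a wall in a region $Q$ of $S^2\setminus\Gamma$. Then there is a wall $c'\subset\theta(Q)$, and a matching of $\Gamma\cup\{c\}$ with $\Gamma'\cup\{c'\}$ which equals $\theta$ outside $Q$.
\end{lem}

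\begin{proof}
The components of $\Lambda'\cup(S^2\setminus\theta(Q))$ are components of $\Lambda'$ and closed discs meeting $\Lambda'$. Through $\Phi$ and $\theta$, the two sides of $c$ divide them into two disjoint compact sets $A_1,A_2$.

No component of one of these sets separates two points of the other. This is clear for the discs. For the components of $\Lambda'$ it follows from lemma \ref{read}(1), because no end on one side of $c$ separates two ends on the other side. A compact subset of $S^2$ separates two points only if one of its components does \cite{Ne}. So each of $A_1,A_2$ lies in a single complementary component of the other.

The same is then true of small subsurface neighborhoods of $A_1$ and $A_2$. Filling in their other complementary components encloses $A_1$ and $A_2$ in two disjoint finite families of discs. Band the discs of the first family into one disc, avoiding the second family, and let $c'$ be its boundary. The circles $\theta(c)$ and $c'$ partition the boundary circles of the planar surface $\theta(\overline Q)$ in the same way. So an orientation preserving diffeomorphism supported in $\theta(Q)$ takes one to the other, with the correct sides.
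\end{proof}

Call a system \emph{saturated} if every circle which lies in one of its chambers and misses the link is trivial or boundary parallel in that chamber. A circle violating this is a wall, and it splits its chamber into regions with fewer boundary circles. So every system becomes saturated after finitely many walls are added. By lemma \ref{extend}, a system matched with a saturated one is saturated.

Every system can also be enlarged so that its chambers are $r$-fine. Take a thin subsurface neighborhood of $\Lambda$ missing the walls, all of whose components meet $\Lambda$. Fill in the complementary discs which miss $\Lambda$, and add the remaining boundary circles to the system. The new chambers are $r$-fine by lemma \ref{fine}.

Starting from empty systems and $\theta_0=\mathrm{id}$, make these enlargements alternately for $M$ and $M'$, and transfer them by lemma \ref{extend}. We obtain increasing saturated systems $\Gamma_j,\Gamma_j'$, matchings $\theta_j$, and radii
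\[
3\le r_1<\rho_1<r_2<\rho_2<\cdots,\qquad r_{j+1}>\rho_j+3,
\]
regular for both surfaces. The chambers of $\Gamma_j$ and $\Gamma_j'$ are $r_j$-fine. We choose $\rho_j$ so large that beyond radius $\rho_j-1$ both surfaces lie over the interiors of their chambers, and lemma \ref{tube} applies. All new walls lie in chambers, so $\theta_{j+1}=\theta_j$ outside the chambers of $\Gamma_j$.

Saturation prevents any braiding between consecutive steps. In a chamber of $\Gamma_j'$, the families $\theta_j(\Gamma_{j+1})$ and $\theta_{j+1}(\Gamma_{j+1})$ consist of trivial and boundary parallel circles, nested in the same pattern. They are therefore isotopic relative to the boundary, respecting labels and sides: one first aligns the collars, and then the discs from the outermost inward. So at each step of the construction we can, and do, choose $\theta_{j+1}$ isotopic to $\theta_j$ by an isotopy which is constant outside the chambers of $\Gamma_j$.

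\subsection{Construction of the isotopy}

\begin{proof}[Proof of theorem \ref{main}]
The isotopies just chosen define a diffeomorphism $\Theta$ of $\R^3$ which preserves $|x|$, is the identity near $0$, and acts by $\theta_j$ on the spheres with radii in $[\rho_j-1,\rho_j+1]$. Replace $M'$ by $\Theta^{-1}(M')$. Beyond radius $\rho_j-1$, both surfaces now lie over the interiors of the chambers of $\Gamma_j$, and their sides agree elsewhere.

The new $M'$ is no longer a shrinker. However, it is still a Heegaard surface in large balls, and the conclusions of lemma \ref{descent} for $|x|^2$ and of lemma \ref{tube} still hold for it. These properties are invariant under diffeomorphisms preserving $|x|$.

\emph{The planar ends.}
Let $e$ be planar, so that $e$ and $\Phi(e)$ are tame. By fineness we can choose $j(e)$, different for different $e$, with the following properties. The chamber $P$ of $\Gamma_{j(e)}$ containing $\Lambda_e$ contains no other component of $\Lambda$. Moreover, both surfaces meet $P\times\{s\}$ transversely in one circle for all $s\ge\rho_{j(e)}$.

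At a cylindrical end this circle is trivial in $P$. At a conical end it is isotopic to a parallel copy of the link, and so it is trivial or boundary parallel by saturation. Both circles have exactly the positive boundary circles of $P$ on their positive side. They are therefore isotopic in $P$ as cooriented circles.

Hence a diffeomorphism preserving $|x|$, supported in $P\times[\rho_{j(e)}+1,\infty)$, makes $M'$ agree with $M$ in $P\times[\rho_{j(e)}+2,\infty)$. These supports have disjoint interiors and form a locally finite family, so we may do this for all planar ends at once. For $j>j(e)$, call the chamber of $\Gamma_j$ containing $\Lambda_e$ \emph{idle}. Call all other chambers \emph{active}.

If all ends are planar, they are isolated and hence finite in number. The two shrinkers then have finite topology, the same genus and the same tree in large spheres. They are isotopic by the theorem of Chu and Franz \cite{CF}.

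So assume there is a nonplanar end. We modify the surfaces in three rounds. Up to isotopy, each round is a stabilization. Nothing is done in idle chambers, so the new handles accumulate at no planar end. By proposition \ref{absorb}, neither isotopy class changes.

\emph{First round.}
Choose small $\epsilon_j>0$. For every active chamber $P$ of every $\Gamma_j$, apply lemma \ref{tube}(2) to $M$ in $P\times[\rho_j-\epsilon_j,\rho_j+\epsilon_j]$, and to $M'$ in $P\times[\rho_j,\rho_j+\epsilon_j]$. The isotopies in that lemma are supported in the disjoint shells $\{r_j\le|x|\le\rho_j+\epsilon_j\}$. So each surface is replaced by one isotopic to a stabilization of it.

\emph{Second round.}
For each such $P$, divide the boundaries of $P\times[\rho_j-\epsilon_j,\rho_j]$ and $P\times[\rho_j,\rho_j+\epsilon_j]$ into positive and negative parts. Use the sides of $M'$ on $P\times\{\rho_j\}$ and the sides of $M$ elsewhere. By theorem \ref{top}(3), choose Heegaard surfaces inducing these divisions. Their union is a Heegaard surface of $P\times[\rho_j-\epsilon_j,\rho_j+\epsilon_j]$.

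By theorem \ref{top}(3) again, after we add trivial handles to one of the two halves, this union is isotopic relative to the boundary to a stabilization of the corresponding part of $M$. Replace that part of $M$ by the union. The two surfaces, and their sides, now agree on every sphere $\partial B_{\rho_j}$.

\emph{Third round.}
Consider the \emph{blocks} $\overline B_{\rho_1}$ and $P\times[\rho_j,\rho_{j+1}]$, where $P$ is an active chamber of $\Gamma_j$. They form a locally finite family with disjoint interiors, and the surfaces agree outside these interiors.

Each surface is a Heegaard surface of each block, as one checks in stages from the inside out. In $P\times[\rho_j,\rho_j+\epsilon_j]$ this holds by construction. Lemma \ref{descent} extends it across the unmodified part of the block. For $M$ there remains the outermost layer, of thickness $\epsilon_{j+1}$. That layer consists of products and of regions in which $M$ is a Heegaard surface, so adding it preserves $1$-connectedness. For $\overline B_{\rho_1}$ one starts instead from proposition \ref{ball}.

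By theorem \ref{top}(3), after finitely many trivial handles are added to each surface in each block, the surfaces are isotopic in each block relative to its boundary. These isotopies combine to an isotopy of $\R^3$. Hence $M$ and $M'$ are isotopic.
\end{proof}

\section{Proof of corollary \ref{cor}}

If $g<\infty$, the end of $M$ is planar, and so it is tame by proposition \ref{absorb}. Thus $M$ meets all large spheres transversely in one circle. It is standard in a large ball by theorem \ref{local}, and the corollary follows.

If $g=\infty$, let $M'$ be a plane through the origin. Both links are connected by lemma \ref{ends}, so there are no walls, and $S^2$ is an $r$-fine chamber for both surfaces for every regular $r\ge3$. Carry out the three rounds above, with every $\Gamma_j$ empty and its one chamber active. They show that a stabilization of $M$ is isotopic to a stabilization of the plane. The former is isotopic to $M$ by proposition \ref{absorb}. The latter has infinitely many handles, which can be placed in a row by lemma \ref{move}. \qed

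\end{document}
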